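\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Canonical Functions of Three-Dimensional Spectrahedra Can Change Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P\subset\mathbb{P}^d$ be a convex positive geometry with canonical function $F$. If $P$ is a polytope, then $F$ is the volume of the dual polytope. Mazzucchelli and Raman proved that $F$ can be the Laplace transform of a nonnegative measure on the dual cone only if $P$ is a hyperbolicity region of its algebraic boundary. This paper shows that the converse fails in dimension three, even for spectrahedra, and that $F$ need not even have constant sign in the interior of $P$. We exhibit an intersection of three ellipsoids whose canonical function, computed in closed form, changes sign across a plane. We then obtain a sign change for a spectrahedron whose algebraic boundary is exactly the determinant of a real symmetric pencil, in dimension three and in every higher dimension. Finally, we construct three-dimensional spectrahedra bounded by planes and elliptic cylinders whose dual densities take arbitrarily large negative values.
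\end{abstract}

\begin{IEEEkeywords}
Adjoint hypersurface, canonical form, complete monotonicity, dual volume, hyperbolic polynomial, Laplace transform, positive geometry, spectrahedron.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{P}{ositive} geometries are semialgebraic sets that carry a distinguished rational differential form, determined recursively by its residues on the boundary. Arkani-Hamed, Bai, and Lam \cite{abl} introduced them as a common framework for polytopes, positive Grassmannians, and amplituhedra. For a convex polytope, the coefficient of this form, called the \emph{canonical function}, is the volume of the dual polytope. In particular, it is positive in the interior. Similar positivity has been observed for scattering amplitudes \cite{aht,henn}, which raises the question of which curved geometries admit a dual volume formula.

Mazzucchelli and Raman \cite{mr} made this question precise. They call a convex positive geometry \emph{completely monotone} if its canonical function is the Laplace transform of a nonnegative measure on the dual cone. Extending a theorem of Scott and Sokal \cite{ss}, they proved that such a geometry is \emph{hyperbolic}, that is, a hyperbolicity region of the polynomial defining its boundary. In the other direction, they established complete monotonicity for simplex-like minimal spectrahedra and computed the measures of planar examples; see also \cite[Ch. 5]{thesis}. This work leaves open whether hyperbolicity is sufficient, even when the boundary is a real symmetric determinant. The positivity results for negative powers of hyperbolic polynomials \cite{ss,kms,wei} do not decide the matter, since a canonical function has a numerator and only simple poles.

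A weaker property is that the canonical function has constant sign in the interior. For planar regions this is the subject of a conjecture of Wachspress, studied by Kohn \emph{et al.} \cite{kohn}. Br\"user \cite{bruser} gave a counterexample bounded by three conics. Wachspress's conjecture, however, assumes neither convexity nor hyperbolicity.

In this paper we show that hyperbolicity implies neither property. Theorem \ref{thm:ell} gives an intersection of three ellipsoids whose canonical function changes sign. Theorem \ref{thm:real} gives a sign change for a minimal real spectrahedron in $\mathbb{P}^3$. Both rest on the fact that a curved facet of a convex body can be a copy of a nonconvex planar region. We produce such facets by lifting a planar subdivision to an upper envelope of convex functions, a device familiar from Voronoi diagrams \cite{es}.

We also identify a second obstruction, which occurs for spectrahedra bounded only by planes and cylinders. Rounding one edge of a polytope lowers the dual density at the origin by an amount that does not depend on the length of the edge. Rounding many short edges therefore makes the density arbitrarily negative (Theorem \ref{thm:asy}).

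Section II collects the definitions and two lemmas. Section III derives the canonical functions that change sign. Section IV determines the asymptotic behavior of the dual density of rounded polytopes, and Section V concludes the paper.

\section{Preliminaries}
We begin with the recursive definition of \cite{abl}.

\begin{definition}
Let $X$ be a normal irreducible projective variety of dimension $d$, defined over $\mathbb{R}$. Let $P\subset X(\mathbb{R})$ be a semialgebraic set that is the closure of an oriented open $d$-manifold. The \emph{boundary components} of $(X,P)$ are the normalized irreducible components of the Zariski closure of $\partial P$, each with its part of $\partial P$ and the boundary orientation. For $d=0$, the pair is a \emph{positive geometry} with canonical form $\pm1$. For $d>0$, it is a positive geometry if
\begin{enumerate}
\item every boundary component is a positive geometry, and
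\item there is a unique nonzero rational $d$-form, the \emph{canonical form}, whose only poles are simple poles along the boundary components, with their canonical forms as residues.
\end{enumerate}
\end{definition}

For instance, the interval $[a,b]\subset\mathbb{P}^1$ has the canonical form $\dd\log\frac{t-a}{b-t}$.

Let $P\subset\mathbb{P}^d(\mathbb{R})$ be the image of a closed pointed convex cone $C\subset\mathbb{R}^{d+1}$. In the chart $x_0=1$ we write its canonical form as $F\,\dd x_1\wedge\cdots\wedge\dd x_d$. We extend the \emph{canonical function} $F$ to $\mathbb{R}^{d+1}$ as a homogeneous function of degree $-d-1$. Let $p$ be the reduced homogeneous equation of the Zariski closure of $\partial P$.

\begin{definition}
The geometry $P$ is \emph{completely monotone} if, for one of its two orientations,
\begin{equation}\label{eq:cm}
F(\mathbf{x})=\int_{C^*}e^{-\langle\mathbf{x},\mathbf{y}\rangle}\dd\mu(\mathbf{y}),\qquad \mathbf{x}\in{\rm int}\,C,
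\end{equation}
where $\mu$ is a nonnegative measure on the dual cone $C^*$. It is \emph{hyperbolic} if $p$ is a hyperbolic polynomial and $C$ is one of its closed hyperbolicity cones. It is a \emph{minimal real (Hermitian) spectrahedron} if $C=\{\mathbf{x}:\mathbf{M}(\mathbf{x})\succeq0\}$ and $p=\det\mathbf{M}$ for a real symmetric (Hermitian) linear pencil $\mathbf{M}$.
\end{definition}

Minimal spectrahedra of either kind are hyperbolic. Every convex polytope is a positive geometry satisfying (\ref{eq:cm}) with $\mu$ equal to Lebesgue measure \cite{abl}. The statement whose converse we study is the following.

\begin{theorem}[\cite{mr}]
Every completely monotone positive geometry is hyperbolic.
\end{theorem}

The next lemma lists what has to be checked in our examples.

\begin{lemma}\label{lem:check}
Let $P$ be a compact semialgebraic set in an affine chart of $\mathbb{P}^3(\mathbb{R})$, equal to the closure of its interior. Suppose that its facets lie on distinct normal surfaces $S_j$ of degree at most three, and that their interiors are smooth. Suppose also that the edges of each facet lie on distinct rational curves and are intervals in the normalizations of these curves. Let $\Omega=F\,\dd x\wedge\dd y\wedge\dd z$ satisfy the following conditions.
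\begin{enumerate}
\item[(a)] The only poles of $\Omega$ are simple poles along the $S_j$.
\item[(b)] The only poles of ${\rm Res}_{S_j}\Omega$ are simple poles along the curves that carry the edges of that facet.
\item[(c)] Each second residue is the canonical form of the corresponding oriented edge.
\end{enumerate}
Then $P$ is a positive geometry with canonical form $\Omega$.

Moreover, (c) holds for an edge if the second residue has only simple poles, located at the two ends, and one end $v$ has the following property: near $v$, the set $P$ is given by $g_1,g_2,g_3\geq0$, where $g_j(v)=0$ and
\begin{equation}\label{eq:vertex}
(g_1g_2g_3F)(v)=\left|\det\frac{\partial(g_1,g_2,g_3)}{\partial(x,y,z)}(v)\right|\neq0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Conditions (a)--(c) give existence at each level of the recursion. Two forms with the same residues differ by a holomorphic top form. There is no such nonzero form on $\mathbb{P}^1$ or $\mathbb{P}^3$, and none on a normal surface of degree $e\leq3$, whose canonical sheaf is $\mathcal{O}(e-4)$. This gives uniqueness.

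Under (\ref{eq:vertex}), the $g_j$ are local coordinates in which $P$ is an orthant, and the iterated residues of $\Omega$ at $v$ are those of the orthant. A form on $\mathbb{P}^1$ with two simple poles is determined by one residue, which proves the last claim.
\end{IEEEproof}

\begin{definition}
A pair $c_1,c_2$ of real quadratic polynomials in $(x,y)$ is \emph{admissible} if
\begin{enumerate}
\item their quadratic parts are positive definite and not proportional,
\item their real zero sets are ellipses that meet transversally in exactly two points $v_\pm$, and
\item $c_2-c_1$ defines a smooth conic.
\end{enumerate}
\end{definition}

The function $\ell$ below is the adjoint of the lens $\{c_1,c_2\leq0\}$ in the sense of \cite{kohn}.

\begin{lemma}\label{lem:lens}
For an admissible pair there is a nonconstant real affine function $\ell$, positive on $\{c_1\leq0\}\cup\{c_2\leq0\}$, such that
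\begin{equation}\label{eq:norm}
\ell(v_+)=\left|\det\frac{\partial(c_1,c_2)}{\partial(x,y)}(v_+)\right|
\end{equation}
and the following holds. If $c,c'$ are any two of $c_1$, $c_2$, $c_2-c_1$, then the only poles of $\ell\,\dd x\wedge\dd y/(cc')$ on $\mathbb{P}^2$ are simple poles along these two conics, and the only poles of its residues are simple poles at $v_\pm$. Furthermore, each of the sets
\begin{equation}\label{eq:arcs}
\{c_1=0\leq c_2\},\qquad\{c_2=0\leq c_1\},\qquad\{c_1=c_2\leq0\}
\end{equation}
is an arc joining $v_+$ to $v_-$.
\end{lemma}
\begin{IEEEproof}
By B\'ezout's theorem, the two conics meet in two further points, which are nonreal, conjugate, and simple. The real line through them is not the line at infinity, because the quadratic parts are not proportional. This line misses both real ellipses. Hence its equation $\ell$, scaled as in (\ref{eq:norm}), is positive on both filled ellipses.

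Any two of the three conics meet in the same four points, and $\ell$ cancels the poles at the nonreal ones. There is no pole along the line at infinity, since $\ell/(cc')$ has degree $-3$. Finally, each real projective conic is a circle that $v_\pm$ cut into two arcs, and the other quadratics change sign at $v_\pm$. This gives (\ref{eq:arcs}).
\end{IEEEproof}

\section{Canonical Functions That Change Sign}
Here we lift an admissible pair to an intersection of three paraboloids. Take
\begin{equation*}
c_1=x^2+y^2+x-1,\qquad c_2=x^2+2y^2-2.
\end{equation*}
Since $c_2-c_1=y^2-x-1$ and $2c_1-c_2=x(x+2)$, the common zeros are $(0,\pm1)$ and $(-2,\pm{\rm i})$. The pair is therefore admissible. Its Jacobian determinant is $4y(x+1)$, so that $\ell=2(x+2)$.

Put $Q_0=z-2x^2-3y^2$ and $Q_j=Q_0+c_j$ for $j=1,2$. After homogenization,
\begin{equation}\label{eq:quadrics}
\begin{aligned}
Q_0&=x_0z-2x^2-3y^2,\\
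Q_1&=x_0(z+x-x_0)-x^2-2y^2,\\
Q_2&=x_0(z-2x_0)-x^2-y^2.
\end{aligned}
\end{equation}
Each of these is a Hermitian determinant, because
\begin{equation*}
x_0L-ax^2-by^2=\det\begin{pmatrix}x_0&\sqrt a\,x+{\rm i}\sqrt b\,y\\ \sqrt a\,x-{\rm i}\sqrt b\,y&L\end{pmatrix}.
\end{equation*}
Let $P$ be the set where the three matrices are positive semidefinite. It consists of the region $\{Q_0,Q_1,Q_2\geq0\}$ in the chart $x_0=1$, together with the point $o=[0:0:0:1]$. In the chart $x_0+z=1$, it is an intersection of three solid ellipsoids.

In the chart $x_0=1$, each smooth quadric $S_j=\{Q_j=0\}$ is a graph over the $(x,y)$-plane. The facets on $S_0,S_1,S_2$ lie, respectively, over
\begin{equation}\label{eq:cells}
\{c_1,c_2\geq0\},\qquad\{c_1\leq\min(0,c_2)\},\qquad\{c_2\leq\min(0,c_1)\},
\end{equation}
and the first contains $o$ in its interior. Thus $P$ has three facets, three edges lying over the arcs (\ref{eq:arcs}), and two vertices $(0,\pm1,3)$.

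Now consider $F=\ell/(Q_0Q_1Q_2)$. Its homogeneous extension of degree $-4$ is $2x_0(x+2x_0)/(Q_0Q_1Q_2)$, so condition (a) of Lemma \ref{lem:check} holds. In the affine chart, $F/\ell$ is the second divided difference of $u\mapsto1/(Q_0+u)$ at the nodes $0,c_1,c_2$. That is,
\begin{equation}\label{eq:dd}
F=\frac{\ell}{c_1c_2}\,\frac1{Q_0}+\frac{\ell}{c_1(c_1-c_2)}\,\frac1{Q_1}+\frac{\ell}{c_2(c_2-c_1)}\,\frac1{Q_2}.
\end{equation}
The three coefficients are the residues on $S_0,S_1,S_2$ in the coordinates $(x,y)$.

A polar curve of the residue on $S_j$ must lie in some intersection $S_j\cap S_k$. These intersections have no component in the plane $x_0=0$, since $2x^2+3y^2$, $x^2+2y^2$, and $x^2+y^2$ are pairwise coprime. Hence all polar curves are visible in (\ref{eq:dd}), and their normalizations are the three projective conics. Lemma \ref{lem:lens} now gives (b), and it shows that the second residues have only simple poles, at the two vertices. Finally,
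\begin{equation*}
\det\frac{\partial(Q_0,Q_1,Q_2)}{\partial(x,y,z)}=\det\frac{\partial(c_1,c_2)}{\partial(x,y)},
\end{equation*}
so (\ref{eq:norm}) implies (\ref{eq:vertex}), and (c) follows. We have arrived at the following theorem.

\begin{theorem}\label{thm:ell}
The intersection $P$ of the three ellipsoids (\ref{eq:quadrics}) is a positive geometry and a minimal Hermitian spectrahedron. Its canonical function is
\begin{equation}\label{eq:main}
F(x,y,z)=\frac{2(x+2)}{(z-2x^2-3y^2)(z-x^2-2y^2+x-1)(z-x^2-y^2-2)}.
\end{equation}
At the interior points $(0,0,3)$ and $(-3,0,20)$ it takes the values $2/3$ and $-1/63$, respectively. In particular, $P$ is hyperbolic but not completely monotone.
\end{theorem}

\begin{remark}
The three quadrics are tangent at $o$, but the sign change persists when this point is cut away. Let $T$ be a triangle containing both ellipses in its interior, with canonical function $F_T$. Intersect $P$ with $\{(x,y)\in T,\ z\leq H\}$, where the plane $z=H$ lies above the three graphs over $T$. The new edges are line segments and parabolic arcs, and Lemma \ref{lem:check} applies in the same way to
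\begin{equation*}
F+F_T\left(\frac1{Q_0}+\frac1{H-z}\right).
\end{equation*}
As $T$ is dilated, the added term tends to zero at both points of Theorem \ref{thm:ell}.
\end{remark}

A smooth quadric surface is not the determinant of a real symmetric $2\times2$ pencil. Since real symmetric determinants are the setting of the sufficient conditions in \cite{mr}, one could still hope for a converse there. Replacing the paraboloids by cubic surfaces rules this out.

\begin{theorem}\label{thm:real}
There is a positive geometry $P\subset\mathbb{P}^3$, bounded by three planes and three cubic surfaces, that is a minimal real spectrahedron for a $12\times12$ pencil and whose canonical function takes both signs in the interior of $P$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:real}.
\end{IEEEproof}

\begin{corollary}
For every $d\geq3$, there is a positive geometry in $\mathbb{P}^d$ that is a minimal real spectrahedron and whose canonical function takes both signs in its interior.
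\end{corollary}
\begin{IEEEproof}
It suffices to pass from $C$ to $C\times\mathbb{R}_{\geq0}$, which appends a new coordinate $u$ to the pencil as a $1\times1$ block. The strata of the resulting pyramid are the old strata $Y$, the cones over them, and the apex.

On the cone over $Y$, take the form $\Omega_Y\wedge\dd\log(u/l)$, where $l$ is a linear form in the old coordinates that does not vanish identically on $Y$. This form is independent of $l$, because $\Omega_Y$ has top degree. Its poles are therefore the base and the cones over the boundary components of $Y$, or the base and the apex if $Y$ is a point. Its residues are the required ones. For uniqueness, expand a holomorphic top form on the cone in powers of $u$. If $\dim Y>0$, the coefficients are sections of negative twists of the canonical sheaf of $Y$, so they vanish. If $Y$ is a point, the cone is a line. Hence the pyramid is a positive geometry with canonical function $F/u$.
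\end{IEEEproof}

\section{Asymptotic Behavior of the Dual Density}
In this section we show that the failure of (\ref{eq:cm}) can be arbitrarily large, even if all facets lie on planes and cylinders. Let $P\subset\mathbb{R}^3$ be bounded, with the origin in its interior. We define its \emph{dual density} as the inverse Fourier transform
\begin{equation}\label{eq:rho}
\rho_P(\mathbf{y})=\frac1{(2\pi)^3}\int_{\mathbb{R}^3}e^{{\rm i}\langle\mathbf{k},\mathbf{y}\rangle}F({\rm i}\mathbf{k})\,\dd\mathbf{k},
\end{equation}
in the sense of distributions. If (\ref{eq:cm}) holds, then $\rho_P$ is the marginal of $e^{-y_0}\mu$ in the last three coordinates, so it is nonnegative. For a polytope $\Pi$ with support function $h$, we have $\rho_\Pi(\mathbf{y})=e^{-h(-\mathbf{y})}$, and hence $\rho_\Pi(\mathbf{0})=1$.

\subsection{A Polytope with Rounded Edges}
Fix $0<s\leq1/100$, and set
\begin{equation*}
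\delta=10s,\qquad\lambda=\frac1{400},\qquad r=\sqrt{(2-s^2)^2+\lambda s^2}.
\end{equation*}
Let $\mathbf{u}_1,\ldots,\mathbf{u}_m$ be a maximal set of unit vectors with mutual distances at least $\delta$. The spherical caps of chordal radius $\delta$ around them cover the sphere, and each has area $\pi\delta^2$. Consequently,
\begin{equation}\label{eq:count}
m\geq\frac1{25s^2}.
\end{equation}

For each $i$, choose orthonormal coordinates $(\xi_i,\eta_i,\zeta_i)$ with $\xi_i=\langle\mathbf{u}_i,\mathbf{x}\rangle$, and put $t_i=1-\xi_i$. Omitting the index $i$, define
\begin{equation}\label{eq:gadget}
\begin{aligned}
L_\pm&=t\mp s\eta,&\qquad Q&=r^2-(1+\xi)^2-\lambda\eta^2,\\
E_\pm&=t+s^2\mp s\zeta,&\Lambda&=(\lambda+s^2)(t+s^2)-4s^2.
\end{aligned}
\end{equation}
Direct expansion gives the identity
\begin{equation}\label{eq:id}
\lambda L_+L_--s^2Q=(t-s^2)\Lambda.
\end{equation}
Let $\Pi$ be the polyhedron defined by the $4m$ inequalities $L_{i,\pm}\geq0$ and $E_{i,\pm}\geq0$. Let $P_s$ be its intersection with the $m$ solid cylinders $Q_i\geq0$.

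\begin{lemma}\label{lem:round}
The set $\Pi$ is a polytope. The set $P_s$ is a positive geometry and a minimal real spectrahedron, with canonical function $F=F_\Pi-\sum_{i=1}^mF_i$. Here, in the $i$th coordinates,
\begin{equation}\label{eq:sliver}
F_i=\tau(\xi,\eta)\left(\frac s{E_+}+\frac s{E_-}\right),\qquad\tau=\frac{2s\Lambda}{L_+L_-Q}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:round}.
\end{IEEEproof}

\subsection{The Dual Density at the Origin}
\begin{theorem}\label{thm:asy}
The dual density of $P_s$ is continuous, and
\begin{equation}\label{eq:asy}
\rho_{P_s}(\mathbf{0})=1-\frac m\pi\arctan\frac{s}{20(2-s^2)}\leq1-\frac1{4000s}.
\end{equation}
In particular, $P_s$ is not completely monotone for $s<1/4000$, and $\rho_{P_s}(\mathbf{0})\to-\infty$ as $s\to0$.
\end{theorem}
\begin{IEEEproof}
Fix $i$, and substitute $(\xi,\eta,\zeta)={\rm i}(k_1,k_2,k_3)$ in (\ref{eq:sliver}). With $b=1+s^2-{\rm i}k_1$, the second factor becomes $2bs/(b^2+s^2k_3^2)$. Its integral over $k_3$ is $2\pi$, and the integral of its modulus is $O(\log(2+|k_1|))$. Next, ${\rm Re}\,Q=r^2-1+k_1^2+\lambda k_2^2$, which yields
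\begin{equation*}
|\tau|\leq\frac{C_s}{(1+|k_1|+|k_2|)(1+|k_1+sk_2|)(1+|k_1-sk_2|)}
\end{equation*}
for a constant $C_s$. Hence $F_i({\rm i}\mathbf{k})$ is absolutely integrable. Its inverse Fourier transform is therefore continuous, and its value at the origin is
\begin{equation*}
\omega=\frac1{(2\pi)^2}\int_{\mathbb{R}^2}\tau({\rm i}k_1,{\rm i}k_2)\,\dd k_1\dd k_2.
\end{equation*}

For fixed $k_2$, we have $\tau=O(|\xi|^{-3})$. The only pole with ${\rm Re}\,\xi<0$ is $\xi=-1-R$, where $R=\sqrt{r^2+\lambda k_2^2}$. At this pole $\partial_\xi Q=2R$ and $t=2+R$, and (\ref{eq:id}) gives $\Lambda/(L_+L_-)=\lambda/(t-s^2)$. Closing the contour to the left and then putting $\sqrt\lambda\,k_2=r\sinh v$, we obtain
\begin{align*}
\omega&=\frac{s\lambda}{2\pi}\int_{-\infty}^\infty\frac{\dd k_2}{R(R+2-s^2)}\\
&=\frac{s\sqrt\lambda}{2\pi}\int_{-\infty}^\infty\frac{\dd v}{r\cosh v+2-s^2}
=\frac1\pi\arctan\frac{s\sqrt\lambda}{2-s^2}.
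\end{align*}
The last step uses $\int_{\mathbb{R}}(\cosh v+\cos\theta)^{-1}\dd v=2\theta/\sin\theta$, with $r\cos\theta=2-s^2$ and $r\sin\theta=s\sqrt\lambda$.

Since $\rho_\Pi(\mathbf{0})=1$, this proves the equality in (\ref{eq:asy}). The bound $\arctan a\geq\pi a/4$ on $[0,1]$ gives $\omega\geq s/160$, and (\ref{eq:count}) then gives the inequality. Thus $F$ does not satisfy (\ref{eq:cm}) when $s<1/4000$. Neither does $-F$, because $F$ is positive near the vertices of the cylindrical facets.
\end{IEEEproof}

\section{Conclusions}
Hyperbolicity of the boundary is necessary for a canonical function to be a dual volume, and we have shown that it is not sufficient. In every dimension $d\geq3$, the canonical function of a minimal real spectrahedron can change sign in the interior, which excludes a representation by any nonnegative volume. In dimension three, an intersection of three ellipsoids gives an explicit hyperbolic example. For spectrahedra bounded by planes and cylinders, the dual density can be arbitrarily negative.

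A criterion for complete monotonicity must therefore use more than a determinantal representation of the boundary. We have not determined whether the canonical functions of the bodies $P_s$ are positive, and we do not know whether a sign change is possible in $\mathbb{P}^3$ when every facet lies on a plane or a quadric cone.

\appendices
\section{Proof of Theorem \ref{thm:real}}\label{app:real}
Put $D=y-x^2$. For a real cubic $\sigma(t)=a_3t^3+a_2t^2+a_1t+a_0$, let $b_1=-a_3y$ and $b_2=a_2y+a_1x+a_0$. For any affine function $\nu(x,y)$,
\begin{equation}\label{eq:cubic}
\det\begin{pmatrix}z-\nu&b_1&b_2\\ b_1&1&x\\ b_2&x&y\end{pmatrix}=Dz-A,\qquad A=yb_1^2-2xb_1b_2+b_2^2+\nu D.
\end{equation}
Here $A(t,t^2)=\sigma(t)^2$. As $\nu$ varies, we obtain every polynomial $A$ of degree at most three with this property. Where $D>0$, the matrix in (\ref{eq:cubic}) is positive semidefinite exactly when $z\geq A/D$.

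\subsection{The Three Cubics}
For small $\varepsilon>0$, let
\begin{align*}
g_1&=t^2+3,&h_1&=3t^2+1,\\
g_2&=t^2-t+2-\varepsilon,&h_2&=4t^2+(2+\varepsilon)t+2+\varepsilon.
\end{align*}
For both $j=1$ and $j=2$, the sum $(t+1)g_j+h_j$ equals $\sigma_0=t^3+4t^2+3t+4$. With $\sigma_j=(t+1)g_j-h_j$, we therefore have
\begin{equation}\label{eq:squares}
\sigma_0^2-\sigma_j^2=4(t+1)g_jh_j,\qquad j=1,2.
\end{equation}
The monic cubics $\sigma_0,\sigma_1,\sigma_2$ are pairwise coprime. Indeed, $h_j$ is coprime to $(t+1)g_j$, while $\sigma_1-\sigma_2=2(t+1)(t+1+\varepsilon)$ and $\sigma_1(-1)=-4$.

Let $G_j,H_j$ be the affine functions obtained from $g_j,h_j$ by replacing $t^2$ with $y$ and $t$ with $x$. For a constant $\kappa>0$, chosen below, and with $Y=y-1$, define
\begin{align*}
c_1&=G_1H_1-(16+\kappa\varepsilon^4)D=16x^2+3Y^2-\kappa\varepsilon^4D,\\
c_2&=G_2H_2-(3-\varepsilon)(6+\varepsilon)D\\
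&=(16-4\varepsilon-\varepsilon^2)x^2+(\varepsilon-2)xY+4Y^2+\varepsilon^2(Y-x).
\end{align*}
Choose a cubic $A_0$ with $A_0(t,t^2)=\sigma_0^2$, and put $A_j=A_0-4(x+1)c_j$ for $j=1,2$. By (\ref{eq:squares}), $A_j(t,t^2)=\sigma_j^2$. Hence each $p_j=Dz-A_j$, $j=0,1,2$, is a determinant of the form (\ref{eq:cubic}).

Under the substitution $(x,Y)=\varepsilon^2(U,V)$, we have, as $\varepsilon\to0$,
\begin{equation}\label{eq:limit}
\begin{aligned}
\varepsilon^{-4}c_1&\to\bar c_1=16U^2+3V^2-\kappa,\\
\varepsilon^{-4}c_2&\to\bar c_2=16U^2-2UV+4V^2+V-U.
\end{aligned}
\end{equation}
The second ellipse passes through the center of the first. Fix $\kappa<1/4$ so small that they meet transversally in exactly two real points. The conic
\begin{equation*}
\bar c_2-\bar c_1=\left(V+\tfrac12\right)\left(V+\tfrac12-2U\right)+\kappa-\tfrac14
\end{equation*}
is smooth, so the limiting pair is admissible. Admissibility is an open condition. Hence $c_1,c_2$ are admissible for small $\varepsilon$, and their ellipses shrink to the point $(x,y)=(0,1)$. Let $\ell$ be their function from Lemma \ref{lem:lens}.

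\subsection{The Spectrahedron and Its Canonical Function}
Fix a closed triangle $T=\{l_1,l_2,l_3\geq0\}$ inside $\{D>0,\ x>-1\}$, with $(0,1)$ in its interior. Choose its three lines to avoid the finitely many complex points $(t,t^2)$ at which $\sigma_0\sigma_1\sigma_2$ vanishes for $\varepsilon=0$. They then avoid these points for all small $\varepsilon$, and $T$ contains both ellipses in its interior.

Let $P$ be the spectrahedron of the homogenized block diagonal pencil whose blocks are $l_1,l_2,l_3$ and the three matrices (\ref{eq:cubic}). With
\begin{equation*}
Z_j=z-\frac{A_j}D,\qquad w=\frac{4(x+1)}D,
\end{equation*}
we have $Z_j=Z_0+wc_j$ for $j=1,2$, and $w>0$ on $T$. Thus
\begin{equation*}
P=\{(x,y)\in T,\ Z_0,Z_1,Z_2\geq0\}\cup\{o\},\qquad o=[0:0:0:1].
\end{equation*}
This set has three vertical facets and three curved facets. The latter lie over the parts of the sets (\ref{eq:cells}) inside $T$.

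Each $p_j$ is irreducible, since $D$ does not divide $A_j$. The determinant $l_1l_2l_3p_0p_1p_2$ of the pencil is therefore the reduced boundary equation, so $P$ is a minimal real spectrahedron.

We now use the homogenized $D$ and $A_j$. Projection from $o$ identifies the part $D\neq0$ of $S_j=\{p_j=0\}$ with the part $D\neq0$ of $\mathbb{P}^2$. The rest of $S_j$ consists of the lines through $o$ over the roots of $\sigma_j$. A singular point other than $o$ lies on one of these lines and satisfies $z\nabla D=\nabla A_j$. Since the conic $D=0$ is smooth, there is at most one such point on each line. Hence $S_j$ has isolated singularities and is normal. By the coprimality of the $\sigma_j$ and the choice of $T$, none of these lines lies on a second boundary surface.

We claim that the canonical function of $P$ is
\begin{equation}\label{eq:real}
F=\frac{F_T}{Z_0}+\frac{\ell w^2}{Z_0Z_1Z_2}=\frac{DF_T}{p_0}+\frac{16(x+1)^2D\ell}{p_0p_1p_2}.
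\end{equation}
Both terms on the right have degree $-4$, which gives condition (a) of Lemma \ref{lem:check}. As in (\ref{eq:dd}), the residues on $S_0,S_1,S_2$ have the coefficients
\begin{equation}\label{eq:res}
F_T+\frac\ell{c_1c_2},\qquad\frac\ell{c_1(c_1-c_2)},\qquad\frac\ell{c_2(c_2-c_1)}.
\end{equation}
These residues have no poles along the lines through $o$, because a polar curve must lie on two boundary surfaces. Lemma \ref{lem:lens} therefore gives (b) on the curved facets.

On a vertical plane, the residue is $\pm\alpha\wedge\dd z/Z_0$, where $\alpha$ is the canonical form of the corresponding side of $T$. Its polar curves are two vertical lines and the section of $S_0$. By the choice of $T$, this section is the closure of a graph over a line, so it is irreducible and rational. Thus (b) holds here too.

These formulas also show that every second residue has only simple poles, at the ends of its edge. Every edge has an end on $S_0$ above $v_+$ or above a vertex of $T$. Above $v_+$, the Jacobian determinant of $(Z_0,Z_1,Z_2)$ is $w^2$ times that of $(c_1,c_2)$, so (\ref{eq:vertex}) follows from (\ref{eq:norm}). Above a vertex of $T$, it follows from the normalization of $F_T$. This proves (c), and hence the claim.

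\subsection{The Sign Change}
By (\ref{eq:vertex}), $F$ is positive at interior points near these vertices. Let $\bar\ell$ be the function of Lemma \ref{lem:lens} for the limiting pair (\ref{eq:limit}). It is not constant, so we may fix $(U,V)$ with $\bar\ell(U,V)<0$. Both $\bar c_1$ and $\bar c_2$ are positive there.

The four intersection points of the rescaled conics are simple, so they depend continuously on $\varepsilon$. At the point $(x,y)=(\varepsilon^2U,1+\varepsilon^2V)$, the normalization (\ref{eq:norm}) therefore gives
\begin{equation*}
\varepsilon^4\,\frac\ell{c_1c_2}\longrightarrow\frac{\bar\ell}{\bar c_1\bar c_2}(U,V)<0,
\end{equation*}
whereas $F_T$ stays bounded. For small $\varepsilon$, the first coefficient in (\ref{eq:res}) is thus negative at this point, which lies below the interior of the facet on $S_0$. Consequently, $F\to-\infty$ as $z$ decreases to $A_0/D$ through interior points of $P$. This completes the proof.

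\section{Proof of Lemma \ref{lem:round}}\label{app:round}
For every $\mathbf{x}$, some $i$ satisfies $\xi_i\geq(1-\delta^2/2)\|\mathbf{x}\|$. Since $\xi_i\leq1$ on $\Pi$, we have $\|\mathbf{x}\|\leq1+\delta^2$ there. Hence $\Pi$ is a polytope. The origin satisfies all the inequalities of $P_s$ strictly.

We first show that the $i$th cylinder cuts $\Pi$ only where $t_i<s^2$. Let $\mathbf{x}\in\Pi$ have $t=t_i\geq s^2$. If $t\leq2s^2$, then $|\eta|\leq t/s$ gives $\eta^2-s^2\leq3(t-s^2)$. If $t\geq2s^2$, then
\begin{equation*}
\eta^2\leq(1+\delta^2)^2-(1-t)^2\leq300s^2+2t\leq304(t-s^2).
\end{equation*}
Since $t+s^2\leq3$, in both cases we obtain
\begin{equation}\label{eq:inside}
Q=(t-s^2)(4-t-s^2)-\lambda(\eta^2-s^2)\geq(1-304\lambda)(t-s^2)\geq0.
\end{equation}

Next, we show that the cuts are separated. Let
\begin{equation*}
B_i=\{L_{i,\pm}\geq0,\ E_{i,\pm}\geq0,\ t_i\leq s^2\}.
\end{equation*}
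On $B_i$ we have $|\eta_i|\leq s$, $|\zeta_i|\leq2s$, and $\|\mathbf{x}-\mathbf{u}_i\|\leq3s$. For $j\neq i$, put $a=\|\mathbf{u}_i-\mathbf{u}_j\|\geq10s$. On $B_i$ we then have $t_j\geq a^2/2-s^2-3sa$ and $|\eta_j|,|\zeta_j|\leq a+3s$. It follows that
\begin{equation*}
t_j-s\max(|\eta_j|,|\zeta_j|)\geq\frac{a^2}2-4sa-4s^2\geq6s^2.
\end{equation*}
Thus $B_i\subset\Pi$, and the $B_i$ are disjoint. In view of (\ref{eq:inside}), all inequalities with index $j\neq i$ are strict on $B_i$.

Consequently, $P_s$ is the closure of $\Pi\setminus\bigcup_iR_i$, where $R_i=B_i\cap\{Q_i\leq0\}$. Near $B_i$, each of the four planes and the cylinder with index $i$ carries a facet of $P_s$. All these surfaces are distinct. Since
\begin{equation*}
Q=\det\begin{pmatrix}r+1+\xi&\sqrt\lambda\,\eta\\ \sqrt\lambda\,\eta&r-1-\xi\end{pmatrix},
\end{equation*}
the set $P_s$ is a minimal real spectrahedron.

It remains to find the canonical form. For $0\leq t\leq s^2$ we have $\Lambda<0$. By (\ref{eq:id}), $Q$ is negative on the sides $L_\pm=0$, $0\leq t<s^2$, of the triangle $\{L_\pm\geq0,\ t\leq s^2\}$, and positive inside its base. Hence
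\begin{equation*}
\Delta=\{(\xi,\eta):L_\pm\geq0,\ t\leq s^2,\ Q\leq0\}
\end{equation*}
is bounded by two segments and one elliptic arc. Identity (\ref{eq:id}) also gives
\begin{equation*}
\tau=\frac{2s^3}{(s^2-t)L_+L_-}-\frac{2s\lambda}{(s^2-t)Q}.
\end{equation*}
The residue of $\tau\,\dd\xi\wedge\dd\eta$ on either line $L_\pm=0$ is $\pm s^2\dd t/(t(s^2-t))$, the canonical form of the segment. Its residue on the conic has poles only at the ends of the arc. These ends are transversal corners, so this residue is the canonical form of the arc.

The set $R_i$ is the part of the prism over $\Delta$ between the planes $E_\pm=0$. The form with coefficient $F_i$ is
\begin{equation*}
\Omega_i=\tau\,\dd\xi\wedge\dd\eta\wedge\dd\log(E_-/E_+).
\end{equation*}
By (\ref{eq:sliver}), it has poles only on the five surfaces with index $i$. Up to orientation, its residue on $E_\pm=0$ is the form of $\Delta$. On each of the other three surfaces, it is the form of a side of $\Delta$ multiplied by $\dd\log(E_-/E_+)$. Thus $\Omega_i$ satisfies (a)--(c) of Lemma \ref{lem:check} for $R_i$.

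Finally, consider $\Omega_\Pi-\sum_i\Omega_i$, following the additivity principle of \cite{abl}. Only one $\Omega_i$ has a pole on any given boundary surface, and there are three cases.
\begin{itemize}
\item On $L_{i,\pm}=0$, we subtract the form of a trapezoid from that of a convex polygon. This leaves the form of the truncated polygon.
\item On $E_{i,\pm}=0$, we subtract the form of $\Delta$ at a corner of a polygon. This shortens two edges and adds the elliptic arc.
\item On $Q_i=0$, we obtain the form of the cylindrical facet of $R_i$ with the opposite orientation.
\end{itemize}
The canonical forms of adjacent intervals add. Hence (a)--(c) hold for $P_s$, and Lemma \ref{lem:check} completes the proof.

\end{document}
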